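\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\h}{\mathfrak h}
\newcommand{\cc}{\mathfrak c}
\newcommand{\rr}{\mathfrak r}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}
\title{FRACTIONAL CHARGE, HANDEDNESS AND UNIFICATION WITHOUT AN ASSUMED GAUGE GROUP}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Weyl fermions coupled to an arbitrary compact gauge algebra. We
require that anomalies cancel, that the spectrum have no vector-like part, and
that the non-abelian forces be chiral. We prove that there are at least fifteen
fermions. Fifteen form a Standard Model generation or its $su(5)$ version, and
sixteen always form the spinor of $so(10)$. If the theory also has a vector-like
colour and electric charge and a neutrino, then up to seventeen fermions it has
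three colours, purely left-handed quark doublets and fractional quark charges in
thirds. At eighteen there is exactly one exception. With $n$ colours at least
$4n+3$ fermions are needed, and we find all cases of equality. The values of the
masses are not fixed by these conditions.
\end{abstract}

\section{Introduction}

Sidharth \cite{sid} proposed that the fractional charges, handedness and masses
of quarks follow from a Kerr--Newman model of the electron. In that proposal a
particle confined to $d$ space dimensions has charge $d/3$. The argument is
heuristic. For instance, the potential in its Eq.~(2) is a gradient and so has
no field strength. We address the same question about charge and handedness, but
we start from the consistency of gauge theory and do not use that model. Let us
first recall what is known along these lines.

Anomaly cancellation ties quark charges to lepton charges \cite{bim}. Given the
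Standard Model group and multiplets, it fixes the hypercharges up to one spurious
solution \cite{gm,mrw}. For rational charges the gravitational anomaly is not even
needed \cite{lt}. Geng and Marshak \cite{gm} obtained the multiplets too, from
minimality, starting with the group $SU(n)\times SU(2)\times U(1)$.

The closest earlier result is that of Frampton and Mohapatra \cite{fm}. They
derived the number fifteen and the weak $SU(2)$. They assumed a group
$SU(3)\times U(1)\times G'$ with $G'$ simple, colour triplets and singlets only,
and rational, irreducible hypercharges. Gato-Rivera and Schellekens \cite{gs}
obtained the Standard Model family without a minimality assumption, within
$U(M)\times U(N)$ brane models with tensors of rank at most two. Herms and
Ruhdorfer \cite{hr} scanned several fixed gauge algebras with bounded integer
charges. For the Standard Model algebra they observed that almost all small, fully
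chiral spectra can be unified. Gripaios and Le Nguyen Nguyen \cite{gn} study the
abelian anomaly equations when the non-abelian content is given.

Each of these works fixes the gauge group, or its form, in advance. We shall
assume nothing about the group, the representations or the rationality of the
charges.

Write all fermions as left-handed. They span $V=\mathbb C^N$, on which a compact
Lie algebra $\g$ acts faithfully by Hermitian matrices. Thus $\g$ is the sum of a
semisimple part $\s$ and any number of $u(1)$'s, with real charges. A
representation $U$ is \emph{self-conjugate} if $U\cong U^*$. An irreducible one is
\emph{complex} otherwise. We call $(\g,V)$ a \emph{generation} if the following
hold.

\begin{itemize}
\item[H1.] \emph{Anomalies cancel} \cite{gg,agw,wit}. We have $\Tr X^3=\Tr X=0$ for
all $X\in\g$, and $\Tr T_3^2$ is an integer for every $su(2)$ subalgebra.
\item[H2.] \emph{There is no vector-like part.} No non-zero subrepresentation of
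$V$ is self-conjugate.
\item[H3.] \emph{The non-abelian forces are chiral.} $V$ is not self-conjugate as
a representation of $\s$.
\end{itemize}

\begin{theorem}\label{t1}
Every generation has $N\ge15$. If $N=15$, then up to isomorphism it is either the
$10+\bar5$ of $su(5)$ or the representation
\begin{equation}\label{sm}
(3,2)_{1/6}+(\bar3,1)_{-2/3}+(\bar3,1)_{1/3}+(1,2)_{-1/2}+(1,1)_1
\end{equation}
of $su(3)+su(2)+u(1)$. If $N=16$, then $\g\subset so(10)$ and $V$ is the
restriction of the spinor $16$.
\end{theorem}

For larger $N$ we must say which generators are colour and electric charge. We
again leave their embedding free.

\begin{itemize}
\item[H4.] There are a simple subalgebra $\cc\subset\g$ and an element $Q\in\g$
commuting with it, such that:
\begin{itemize}
\item[(a)] $V$ is self-conjugate under $\cc+\mathbb RQ$;
\item[(b)] $V$ contains a complex irreducible representation of $\cc$ with a
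non-zero value of $Q$ (a charged quark);
\item[(c)] some vector is annihilated by $\cc$ and $Q$ but not by $\s$ (a
neutrino).
\end{itemize}
\end{itemize}

\begin{theorem}\label{t2}
Let a generation with $N\le18$ satisfy {\rm H4}. Then $\cc=su(3)$. There is a
subalgebra $su(2)_L\subset\g$, commuting with $\cc$, under which the coloured
fermions are $(3,2)+2(\bar3,1)$. After a rescaling, $Q=T_3+Y$ with $Y$ commuting
with $su(2)_L$, and the charges of the quark doublet are one of the following.
\[
\begin{array}{c|cccc}
\text{charges}&(\frac23,-\frac13)&(\frac43,\frac13)&(\frac53,\frac23)&(\frac12,-\frac12)\\[2pt]
\hline
\text{least }N\text{ at which they occur}&15&17&18&18
\end{array}
\]
The last pair occurs in exactly one generation with $N\le18$.
\end{theorem}

\begin{theorem}\label{t3}
Let a generation satisfy {\rm H4} with $\cc=su(n)$, $n\ge3$, and let $V$ contain
the defining representation of $\cc$. Then $N\ge4n+3$. Equality holds exactly for
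the $10+\bar5$ of $su(5)$, with $n=3$, and for the representations
\begin{equation}\label{smn}
(n,2)_{\frac1{2n}}+(\bar n,1)_{-\frac{n+1}{2n}}+(\bar n,1)_{\frac{n-1}{2n}}
+(1,2)_{-\frac12}+(1,1)_1
\end{equation}
of $su(n)+su(2)+u(1)$, with $n$ odd.
\end{theorem}

The unified models \cite{guts} and the family (\ref{smn}) \cite{nc} are well
known. What we prove is that, among all compact gauge algebras, there is nothing
else in these ranges. Section~2 finds the simple factor that contains colour.
Section~3 finds the weak factor and the leptons, and completes the proofs.

\section{Strong Interactions}

We use the standard tables of dimensions, Dynkin indices and cubic anomaly
coefficients \cite{tables}. The index $I$ is normalized to $1$ on the defining
representation of $su(n)$. The last condition in H1 then says that every $su(2)$
has even index on $V$.

Let $\h$ be a simple ideal of $\g$, and let $\h'$ be the complementary ideal.
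Write $V=\bigoplus_R R\otimes M_R$, where $R$ runs over the irreducible
representations of $\h$ and $\h'$ acts on $M_R$. Let $V_\h$ be the sum of the
terms with $R$ non-trivial. It is a subrepresentation of $\g$. For $H\in\h$ and
$X\in\h'$, the part of $\Tr(H+X)^3=0$ that is linear in $X$ gives
\begin{equation}\label{mix}
\sum_R I(R)\Tr_{M_R}X=0 .
\end{equation}

We begin with two lemmas that dispose of small pieces of the spectrum. The first
extends a familiar fact about $u(1)$ charges \cite{abel}.

\begin{lemma}\label{l1}
Let $U,M,E$ be representations of a compact Lie algebra.

{\rm (i)} If $\dim U\le4$ and $\Tr_UX=\Tr_UX^3=0$ for all $X$, then $U$ is
self-conjugate.

{\rm (ii)} Suppose that $\dim M+\dim E\le4$, that $\Tr X$ and $\Tr X^3$ agree on
$M$ and $E$, and that $M$ has no non-zero self-conjugate subrepresentation. Then
$M$ is isomorphic to a subrepresentation of $E$.
\end{lemma}

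\begin{proof}
(i) Add zeros so that there are four weights $\lambda_i$. Since
$\sum\lambda_i=0$,
\[
0=\sum\lambda_i^3=-3(\lambda_1+\lambda_2)(\lambda_1+\lambda_3)(\lambda_2+\lambda_3).
\]
A product of linear forms vanishes identically only if one factor does. So the
weights form two opposite pairs. The weights determine the representation.

(ii) By (i), $M+E^*\cong M^*+E$. Since $M$ and $M^*$ have no common constituent,
$M$ is contained in $E$.
\end{proof}

\begin{lemma}\label{l2}
In a generation, $V_\h$ cannot be

{\rm (i)} one or two copies of a self-conjugate irreducible representation of
$\h$;

{\rm (ii)} $R+R^*$ with $R$ complex;

{\rm (iii)} of dimension at most four.
\end{lemma}

\begin{proof}
In (i), Eq.~(\ref{mix}) gives $\Tr_{M_R}X=0$ with $\dim M_R\le2$, so $M_R$ is
self-conjugate. In (ii), it says that $M_R$ and $M_{R^*}$ have opposite charges.
Either way $V_\h$ is self-conjugate under $\g$, contrary to H2. In (iii), $V_\h$
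is two $su(2)$ doublets or is irreducible under $\h$. In the latter case it is
self-conjugate under $\h$ by Lemma~\ref{l1}. Both cases fall under (i).
\end{proof}

We can now show that only four kinds of chiral structure fit into eighteen
dimensions.

\begin{lemma}\label{l3}
A generation with $N\le18$ has a simple ideal $\h$ for which one of the following
holds, with $\h$ acting trivially on $L$.
\begin{itemize}
\item[{\rm (a)}] $\h=su(n)$ with $n=3$ or $4$, and
\begin{equation}\label{form}
V=(n,A)+(\bar n,B)+L,\qquad \dim A=\dim B=2 .
\end{equation}
Here $A$ is a doublet of an ideal $su(2)_L$ that acts trivially on $B$.
\item[{\rm (b)}] $\h=su(3)$ and $V=(3,A)+(\bar3,B)$, with $\dim A=\dim B=3$.
\item[{\rm (c)}] $\h=su(5)$, and either $V=10+\bar5$ with $\g=su(5)$, or
$V=10_1+\bar5_{-3}+1_5$ with $\g=su(5)+u(1)$.
\item[{\rm (d)}] $\g=\h=so(10)$ and $V=16$.
\end{itemize}
\end{lemma}

\begin{proof}
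By H3, some irreducible representation of $\s$ occurs a different number of times
from its conjugate. It is a tensor product over the simple ideals, and some factor
$R$, belonging to an ideal $\h$, is complex. Then
\begin{equation}\label{chir}
M_R\not\cong (M_{R^*})^*\quad\text{under the other simple ideals.}
\end{equation}
In particular $M_R$ and $M_{R^*}$ are not both one-dimensional.

Up to conjugation, the complex irreducible representations of dimension at most
$18$ are the following. The magnitude of the cubic anomaly is in brackets.
\[
\begin{array}{ll}
su(3):\ 3\,[1],\ 6\,[7],\ 10\,[27],\ 15\,[14],\ 15'\,[77]\quad& su(4):\ 4\,[1],\ 10\,[8]\\
su(5):\ 5\,[1],\ 10\,[1],\ 15\,[9]& su(6):\ 6\,[1],\ 15\,[2]\\
su(n),\ 7\le n\le18:\ n\,[1]& so(10):\ 16\,[0]
\end{array}
\]
A $15$ leaves three dimensions and a $10$ leaves eight. These can cancel its
anomaly only in the case $10+\bar5$ of $su(5)$. An unpaired sextet of $su(3)$
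would need seven triplets. A pair $6+\bar6$ leaves room for at most one
$3+\bar3$, and then (\ref{chir}) fails.

Apart from $10+\bar5$ and $16$, we are left with $\mu$ copies of $n+\bar n$. Here
$\mu\ge2$ by (\ref{chir}), and $2\mu n\le18$. So $(n,\mu)$ is $(3,2)$, $(4,2)$ or
$(3,3)$. The smallest non-trivial self-conjugate irreducible representations of
$su(3)$, $su(4)$, $su(5)$ and $so(10)$ have dimensions $8$, $6$, $24$ and $10$.
None fits into the remaining space $L$, so $\h$ acts trivially there.

Let $\mu=2$. A two-dimensional representation of a semisimple algebra is trivial
or is the doublet of one $su(2)$ ideal. Hence (\ref{chir}) gives (a), after
interchanging $n$ and $\bar n$ if necessary. The case $\mu=3$ is (b).

For $su(5)$, let $X\in\h'$ have charge $x$ on the $10$. By (\ref{mix}) it has
charge $-3x$ on the $\bar5$. Then H1 gives $\Tr_LX=5x$ and $\Tr_LX^3=(5x)^3$.
Since $\dim L\le3$, Lemma~\ref{l1}(ii) shows that either $L=0$ and $x=0$, or $L$
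is a single state of charge $5x$. This is (c).

For $so(10)$, Eq.~(\ref{mix}) shows that $\h'$ acts trivially on the $16$. Then
$L$ is anomaly-free by itself, and $L=0$ by Lemma~\ref{l1} and H2.
\end{proof}

Next we show that inside $so(10)$ there is only one way to choose colour and
charge. This is where the thirds first appear.

\begin{lemma}\label{l4}
Let $\cc\subset so(10)$ be simple and let $Q\in so(10)$ commute with it. Suppose
that the $16$ satisfies {\rm H4(a)} and {\rm H4(b)} and has a non-zero vector
annihilated by $\cc$ and $Q$. Then $\cc=su(3)$, the vector representation is
$3+\bar3$ plus four singlets, and after rescaling $Q$
\begin{equation}\label{ext}
16=\bigoplus_{d=0}^3\Big[(\Lambda^d\mathbb C^3)_{d/3}+(\Lambda^d\mathbb C^3)_{d/3-1}\Big].
\end{equation}
Of the two $su(2)$ factors of the $so(4)$ commuting with $\cc$, one joins the two
summands into a doublet for even $d$ only, and the other for odd $d$ only. For
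either factor, $Q-T_3$ commutes with it.
\end{lemma}

\begin{proof}
The weights of the $10$ are $\pm e_i$. Those of the $16$ are
$\frac12(\pm e_1\pm\dots\pm e_5)$ with an even number of minus signs, so
\[
\Tr_{16}X^5=60\,e_1e_2e_3e_4e_5 .
\]
By H4(a), some $e_i$ vanishes identically on the Cartan subalgebra of
$\cc+\mathbb RQ$. By H4(b), $\cc$ is $su(3)$, $su(4)$, $su(5)$ or $so(10)$. The
last two have no zero weight in the $10$. This leaves four ways for $\cc$ to act
on the real representation $10$.

For the $8$ of $su(3)$ plus two singlets, $16=8+8$ and there is no quark. For the
$6$ of $su(4)$ plus four singlets, $16=2(4+\bar4)$ and there is no colour singlet.
For $4+\bar4$ plus two singlets, $Q$ has coordinates $(q,q,q,q,0)$. The two colour
singlets in the $16$ then have charges $\pm2q$, so a neutral one forces $Q=0$.

For $3+\bar3$ plus four singlets, $Q$ is conjugate to $(q,q,q,p,0)$. Each
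$\Lambda^d\mathbb C^3$ occurs twice, with charges $(d-\frac32)q\pm\frac p2$. A
neutral colour singlet requires $p=\pm3q$, and $Q\ne0$. Taking $p=1$ and
$q=\frac13$ gives (\ref{ext}).

The parity of $d$ fixes the relative sign of $e_4$ and $e_5$ in a weight, which
gives the statement about doublets. The $so(4)$ part $(1,0)$ of $Q$ is
$(\frac12,\frac12)+(\frac12,-\frac12)$, the sum of the two generators $T_3$.
\end{proof}

Finally we treat a larger number of colours, where $N$ is unbounded. We use
Dynkin's theorem \cite{dyn}: restriction along a non-zero homomorphism of simple
Lie algebras multiplies all indices by one positive integer. Hence
\begin{equation}\label{dyn}
I_\cc(V)=\sum_\h j_\h\, I_\h(V),
\end{equation}
where the sum runs over the simple ideals to which $\cc$ projects non-trivially,
and each $j_\h\ge1$.

\begin{lemma}\label{l5}
Under the hypotheses of Theorem~\ref{t3}, let $n\ge4$ and $N\le4n+3$. Then $\cc$
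is an ideal and $V$ has the form {\rm(\ref{form})}, with $\cc$ acting trivially on
$L$.
\end{lemma}

\begin{proof}
Under $\cc$, the space $V$ is $n+\bar n$ plus a self-conjugate remainder of
dimension at most $2n+3$. Any other non-trivial irreducible representation has
dimension at least $n(n-1)/2$, and complex ones must come in pairs. The smallest
non-trivial self-conjugate ones for $n=4,5,6$ have dimensions $6,24,20$. So,
besides singlets, the remainder contains at most one $n+\bar n$ or, for $n=4$, one
$6$. Thus $I_\cc(V)\le4$.

Take an ideal $\h$ that appears in (\ref{dyn}). It contains a copy of $su(4)$, and
$I_\h(V)\le4$. For such algebras the non-trivial irreducible representations of
index at most four are, up to conjugation:
\[
\begin{array}{ll}
I=1:&\text{the defining representations of }su(k)\text{ and }sp(2k);\\
I=2:&\text{the vector of }so(k),\ k\ge6;\ \text{the spinors of }so(7),\,so(8);\\
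I=3:&\text{the }10\text{ of }su(5);\\
I=4:&\text{the }15\text{ of }su(6);\ \text{the }16\text{ of }so(9),\,so(10).
\end{array}
\]
For $sp(2k)$ the defining representation restricts to a non-trivial self-conjugate
representation of $\cc$. So $j_\h\ge2$, and it occurs at most twice. Cubic anomaly
cancellation and Lemma~\ref{l2} now leave three possibilities for $V_\h$. Each has
index four, so $\cc\subset\h$ by (\ref{dyn}).

\emph{First}, $V_\h$ is $4+\bar4+6$ of $su(4)$, or $7+8$ of $so(7)$, or two
inequivalent $8$'s of $so(8)$. Then $n=4$ and $N\le19$. The other simple ideals
act only on the remaining five or fewer dimensions. A complex representation there
could not have its anomaly cancelled. So $V$ is self-conjugate under $\s$,
contrary to H3.

\emph{Second}, $V_\h$ is $10+\bar5$ of $su(5)$ or $16$ of $so(10)$. H4(a) excludes
$n=5$, so again $n=4$ and $N\le19$. By Lemma~\ref{l2}(iii), $\s=\h$. Hence $V_\h$
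contains a neutral colour singlet. For $so(10)$, the ideal $\h'$ acts trivially on
the $16$, and we contradict Lemma~\ref{l4}. For $su(5)$, let $Q$ have component
$\mathrm{diag}(y,y,y,y,-4y)$ in $\h$, and let its other component have charge $x$
on the $10$. By (\ref{mix}),
\[
V_\h=6_{2y+x}+4_{-3y+x}+\bar4_{-y-3x}+1_{4y-3x}.
\]
H4(a) makes the $6$ neutral, and the singlet is neutral. So $x=y=0$, contrary to
H4(b).

\emph{Third}, $V_\h=2(k+\bar k)$ of $su(k)$. Then $k\ge n$ and $4k\le4n+3$. So
$k=n$ and $\cc=\h$.
\end{proof}

\section{Weak Interactions}

Consider a generation of the form (\ref{form}), with $A$ a doublet of an ideal
$su(2)_L$ that acts trivially on $B$. We shall show that the quarks then
essentially determine the leptons $L$.

Write $\g=su(n)+su(2)_L+\rr$, and let $X$ lie in a Cartan subalgebra of $\rr$. It
acts on $A$ as a scalar $a$. By (\ref{mix}) for $su(n)$, its eigenvalues on $B$
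are $-a\pm b$. Here $a$ and $b$ are linear forms in $X$.

Decompose $L=\bigoplus_d(d)\otimes M_d$, where $(d)$ is the $d$-dimensional
multiplet of $su(2)_L$. Its index is $I_d=d(d^2-1)/6$, which equals
$0,1,4,10,20,35$ for $d=1,\dots,6$. The quarks contribute $0$ to $\Tr X$ and
$-6nab^2$ to $\Tr X^3$. So H1 gives
\begin{align}
na+\sum_d I_d\Tr_{M_d}X&=0,\label{a1}\\
\sum_d d\,\Tr_{M_d}X&=0,\label{a2}\\
\sum_d d\,\Tr_{M_d}X^3&=6nab^2,\label{a3}\\
n+\sum_d I_d\dim M_d&\equiv0\pmod 2.\label{a4}
\end{align}
When $\rr$ is abelian these conditions are also sufficient for H1.

\paragraph{The case $n=4$, $N\le18$.}
Here $\dim L\le2$, and (\ref{a4}) forbids a doublet. Then (\ref{a1}) gives $a=0$.
By (\ref{a2}), $L$ is self-conjugate, so $L=0$. Thus $V$ is a restriction of
\begin{equation}\label{ps}
16=(4,2,1)+(\bar4,1,2)
\end{equation}
of $su(4)+su(2)_L+su(2)_R\subset so(10)$.

\paragraph{The case $n=3$, $N\le18$.}
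Here $\dim L\le6$. By (\ref{a4}), the number of multiplets with $d=2$ or $d=6$ is
odd. A sextet would be neutral by (\ref{a2}), contrary to H2. With three doublets,
(\ref{a1})--(\ref{a3}) give $a=0$ and $\Tr_{M_2}X=\Tr_{M_2}X^3=0$, contrary to
Lemma~\ref{l1} and H2. So there is exactly one doublet $D$, of charge $l$ say.
Three types remain.

\emph{Type I:} $L=D+M$, where $M$ consists of at most four $su(2)_L$ singlets.
Then
\begin{equation}\label{typeI}
l=-3a,\qquad \Tr_MX=6a,\qquad \Tr_MX^3=(3a+b)^3+(3a-b)^3 .
\end{equation}
By H2 applied to $D$, the form $a$ is not identically zero.

\emph{Type II:} $L$ is $D$, a triplet of charge $m$, and possibly a singlet of
charge $x$. Put $x=0$ if the singlet is absent. Equations (\ref{a1}) and
(\ref{a2}) give $3a=-l-4m$ and $x=-2l-3m$. Then
$2l^3+3m^3+x^3=-6(l+m)^2(l+4m)$, so the equations are
\begin{equation}\label{typeII}
3a=-l-4m,\qquad x=-2l-3m,\qquad a\,[(l+m)^2-b^2]=0 .
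\end{equation}

\emph{Type III:} $L$ is $D$ and a quartet of charge $m$. By H2, $m$ is not
identically zero, and the equations give
\begin{equation}\label{typeIII}
l=-2m,\qquad a=-\tfrac83m,\qquad b=\pm\tfrac12m .
\end{equation}

A simple ideal in $\rr$ acts trivially on $A$ and on every one-dimensional $M_d$.
If it also acted trivially on $B$, it would violate Lemma~\ref{l2}(iii). So the
only possible further simple ideal is an $su(2)_R$ with $B$ as a doublet. Its
index on the quarks is three, so it must have odd index on $L$. It can therefore
occur only in Type~I, and then $M$ contains exactly one $su(2)_R$ doublet and
otherwise singlets.

\paragraph{Proof of Theorem \ref{t1}.}
Let $N\le16$. Case (b) of Lemma~\ref{l3} is too large. Cases (c) and (d), and case
(a) with $n=4$, agree with the theorem. There remains Type~I with $\dim M\le2$.

Let $E$ be the representation $B$ with its charges shifted by $4a$. Its weights
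are $3a\pm b$. By (\ref{typeI}) and Lemma~\ref{l1}(ii), $M\subset E$. Since
$\Tr_MX=\Tr_EX=6a$ is not identically zero, either $M=E$, or $E$ is $M$ plus one
trivial singlet.

So $V$, with that singlet added in the second case, is the restriction of
(\ref{ps}) in which $4=3_a+1_{-3a}$ and $\rr$ acts through $su(2)_R$ by its
traceless part on $B$. In the first case $N=16$.

In the second case $N=15$ and $b=\pm3a$. Since $E$ is reducible there is no
$su(2)_R$. Thus $\rr$ is abelian, and by faithfulness it is one-dimensional.
Setting $a=\frac16$ gives (\ref{sm}). \qed

\paragraph{Proof of Theorem \ref{t2}.}
First let $N\le16$. By the proof just given, $V$ is a restriction of the $16$,
after adding a trivial singlet if $N=15$. So Lemma~\ref{l4} applies.

The algebra $\g$ contains one of the two $su(2)$ factors named in that lemma. In
case (a) of Lemma~\ref{l3} it is $su(2)_L$. In case (c) it is the $su(2)$ that
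commutes with $\cc$ in $su(5)$. In case (d) either factor will do. Reversing the
sign of $Q$ if necessary, the doublets are those with $d=2$ and $d=0$. Their
charges are $(\frac23,-\frac13)$ and $(0,-1)$.

Now let $N=17$ or $18$. Consider case (b) of Lemma~\ref{l3}. A second $su(3)$
ideal would have to act on $A$ and $B$ in conjugate triplets, to cancel its
anomaly. That contradicts H3. So all other simple ideals are $su(2)$'s, and
$\cc=\h$. Then there are no colour singlets, contrary to H4(c).

We are therefore in Type I, II or III, and $\cc$ is the ideal $su(3)$. After a
conjugation, $Q=\tau T_3+Y$ with $\tau\ge0$ and $Y$ in the Cartan subalgebra of
$\rr$. Evaluate all linear forms at $Y$. On the quarks, H4(a) says that
$\{a\pm\tau/2\}=\{a\pm b\}$, so
\begin{equation}\label{btau}
b=\pm\tau/2 .
\end{equation}
By H4(b), $a$ and $\tau$ are not both zero. When $\tau\ne0$ we rescale to
$\tau=1$. Reversing $Q$ and applying a Weyl reflection reverses $Y$, so the
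overall sign of $Y$ is free.

\emph{Type I.} Within $L$, the algebra $\s$ acts only on $D$ and on the $su(2)_R$
doublet, if there is one. By H4(c), one of these doublets contains a neutral
state. The two $su(2)$'s enter symmetrically, so we may label them so that it is
$D$. Then $3a=\pm\tau/2$. Hence $\tau\ne0$, and we may take $a=\frac16$.

\emph{Type III.} If $\tau=0$, then (\ref{btau}) and (\ref{typeIII}) give $a=0$,
which is excluded. If $\tau=1$, then $m=\pm1$ and $l=\mp2$. All lepton charges are
then half-odd integers, and there is no neutrino.

\emph{Type II.} By H4(a), the list of six numbers
\[
l\pm\tfrac\tau2,\qquad m,\ m\pm\tau,\qquad x
\]
is symmetric under a change of sign. By H4(c), one of the first five is zero. If
$\tau=0$, these two facts force $l=m=x=0$. Then $a=0$, which is excluded. So
$\tau=1$.

A symmetric list of six numbers has an even number of zeros, and each of the three
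groups has at most one. So exactly two groups contain a zero. The doublet does so
if $l=\pm\frac12$, and the triplet if $m=0,\pm1$. Using $x=-2l-3m$, all the
possibilities up to overall sign are these:
\[
\begin{array}{l|ccc|c|c}
\text{zeros in}&l&m&x&\text{symmetric?}&a\\\hline
\text{doublet, triplet}&-1/2&0&1&\text{yes}&1/6\\
&1/2&-1&2&\text{yes}&7/6\\
&1/2&1&-4&\text{no}&\\
\text{triplet, }x&3/2&-1&0&\text{yes}&5/6\\
&0&0&0&\text{yes}&0\\
\text{doublet, }x&-1/2&1/3&0&\text{no}&
\end{array}
\]
The quark charges $a\pm\frac12$ are those stated. The value $a=\frac76$ needs the
singlet, so it requires $N=18$.

In the row with $a=0$, the factor $(l+m)^2-b^2$ in (\ref{typeII}) equals
$-\frac14$ at $Y$. So $a$ vanishes identically on $\rr$, and $l=-4m$, $x=5m$
identically. By H2, $m$ is not identically zero, so the singlet is present and
$N=18$. The abelian algebra $\rr$ acts faithfully through the forms $b$ and $m$.
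These are independent, because $m=0\ne b$ at $Y$. This determines the generation:
\begin{equation}\label{ex0}
(3,2)_{0,0}+(\bar3,1)_{\frac12,0}+(\bar3,1)_{-\frac12,0}
+(1,2)_{0,-4}+(1,3)_{0,1}+(1,1)_{0,5},
\end{equation}
where the first subscript is $Y$.

The other two new values occur for $su(3)+su(2)+u(1)$, in
\begin{gather}
(3,2)_{\frac56}+(\bar3,1)_{-\frac43}+(\bar3,1)_{-\frac13}+(1,2)_{\frac32}+(1,3)_{-1},\label{ex17}\\
(3,2)_{\frac76}+(\bar3,1)_{-\frac53}+(\bar3,1)_{-\frac23}+(1,2)_{\frac12}+(1,3)_{-1}+(1,1)_2.\label{ex18}
\end{gather}
All three spectra satisfy (\ref{a4}) and (\ref{typeII}), and hence H1. They
satisfy H2--H4 by inspection, with $Q=T_3+Y$. \qed

\paragraph{Proof of Theorem \ref{t3}.}
For $n=3$ this follows from Theorem~\ref{t1}. Let $n\ge4$ and $N\le4n+3$. By
Lemma~\ref{l5}, $V$ has the form (\ref{form}) with $\dim L\le3$. By
Lemma~\ref{l2}(iii), each further simple ideal acts on $A$ or on $B$, so it is an
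$su(2)$.

By H4(c), one of these ideals acts non-trivially on $L$. If it acted on both $A$
and $B$, it would be the only one and H3 would fail. So we may call it $su(2)_L$,
with $A$ its doublet, and use (\ref{a1})--(\ref{a4}).

If $L$ were a single doublet or triplet, it would be neutral by (\ref{a2}),
contrary to H2. So $L$ is a doublet and a singlet, and $N=4n+3$. By (\ref{a1}) and
(\ref{a2}) their charges are $-na$ and $2na$, and $a$ is not identically zero.
Equation (\ref{a3}) becomes $6n^3a^3=6nab^2$, so $b=\pm na$. Thus $\rr$ is a
single $u(1)$, and setting $a=1/2n$ gives (\ref{smn}). By (\ref{a4}), $n$ is odd.

Conversely, (\ref{smn}) with $n$ odd satisfies H1--H4, with $Q=T_3+Y$. \qed

\section{Discussion and Conclusion}

With fifteen fermions, H1--H3 alone give three colours, the weak $su(2)$, a
vector-like electric charge and a neutrino. They also give the quark charges
$\frac23$ and $-\frac13$, and weak doublets of the same handedness for quarks and
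leptons. With sixteen fermions the theory still fits into $so(10)$. Small chiral
theories have been constructed by descending from $so(10)$ \cite{berry}.
Theorem~\ref{t1} shows that this misses no generation with $N\le16$. It also gives
an exact counterpart, for all gauge algebras and charges, of the tendency to unify
seen in \cite{hr}.

The rule $Q=d/3$ of \cite{sid} survives in Eq.~(\ref{ext}). There $d$ counts
colour indices and not dimensions of space. This exterior algebra description of a
generation is well known \cite{ext}; here it is a consequence of the hypotheses.
In (\ref{ext}), $3Q$ is congruent to the colour triality modulo three. So every
colour singlet built from these fermions has integer charge.

The ranges in the theorems cannot be extended. The generation (\ref{ex17}) has
$N=17$ and is not contained in the $16$. The generation (\ref{ex0}) shows that
thirds can fail at $N=18$. At $N=19$ the spectrum
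\[
(3,2)_{\frac12}+(\bar3,1)_{-1}+(\bar3,1)_0+(1,2)_{-\frac12}+(1,2)_{\frac32}
+(1,2)_{-\frac52}+(1,1)_3
\]
satisfies H1--H4 and has quarks of integer charge. Some of these spectra lie in the
range scanned in \cite{hr}. We claim novelty for the completeness of the
classification, and not for the individual examples.

The hypotheses of Theorem~\ref{t1} are also needed. Without H3 there is the $u(1)$
theory with five charges $(1,5,-7,-8,9)$ \cite{abel}. Without H2 there is the
fourteen-fermion solution $(3,2)_0+(\bar3,1)_{\pm1/2}+(1,2)_0$ \cite{mrw}. Removing
its lepton doublet leaves twelve fermions that violate only the $su(2)$ condition
in H1. Frampton and Mohapatra \cite{fm} use neither that condition nor H3. We use
both, and in exchange we remove all their assumptions on the group, the colour
representations and the rationality of the charges.

We have not obtained the quark masses or the Fermi constant, which \cite{sid} also
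sought. In (\ref{sm}), one scalar doublet of hypercharge $\frac12$ gives mass to
all the charged fermions. Its three Yukawa couplings can be varied without
affecting H1--H4, so these conditions cannot fix the masses. Nor have we derived
confinement or the number of generations, and gravity enters only through the
condition $\Tr X=0$.

Within these limits, the fractional charges and the handedness of the quarks, and
their unification with the leptons, are forced in the smallest consistent, fully
chiral theories with a chiral non-abelian force.

\end{document}
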